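\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} \underline{#2}.}

\begin{document}
\title{Classification of isolated singularities of solutions to the $\sigma_k$ Yamabe equation in the negative cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang, Han and Yang listed the radial solutions of the $\sigma_k$ Yamabe equation. In the positive cone their list is known to describe all isolated singularities. We remove the assumption of radial symmetry in the negative cone, for every $2\le k\le n$, every smooth background metric and every smooth positive curvature function. For $k<n/2$ an isolated singularity is removable in the class of Lipschitz viscosity solutions. For $n/2\le k<n$ it is removable in this sense or asymptotic to a radial one, and we find the optimal remainder. For $k=n$ a non-removable singularity is described by a convex body, which need not be a ball. When $k\ge n/2$, the solutions on a Euclidean domain with $N$ interior punctures that blow up at the boundary are parametrized by $[0,\infty)^N$. For every $k$ we also construct analytic solutions with an isolated singularity that is $C^1$ but not $C^2$. These have no radial counterpart.
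\end{abstract}

\section{Description of the results}

The subject of this paper is the behavior at an isolated singular point of solutions to
\begin{equation}\label{1}
\sigma_k(-A_g)=\binom nk f^k,\qquad A_g\in\Gamma_k^-,
\end{equation}
where $n\ge3$, $2\le k\le n$, and
\[
A_g=\frac1{n-2}\Big\{Ric-\frac{R}{2(n-1)}\,g\Big\}
\]
is the Weyl-Schouten tensor of $g=e^{2w}g_0$. As usual, $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues, and $A_g\in\Gamma_k^\pm$ means that $\sigma_j(\pm A_g)>0$ for $1\le j\le k$. The metric $g_0$ and the function $f>0$ are smooth across the singular point and otherwise arbitrary. We call $g_0=|dx|^2$, $f=\frac12$ the \emph{model case}.

Chang, Han and Yang \cite{CHY} classified the radial metrics of constant $\sigma_k$ curvature and proposed them as a guide to general singular solutions. In the $\Gamma_k^+$ class this proposal has been confirmed. Extending the theorem of Caffarelli, Gidas and Spruck \cite{CGS}, Li \cite{Li} proved asymptotic symmetry at an isolated singularity, and Han, Li and Teixeira \cite{HLT} proved convergence to one of the radial solutions of \cite{CHY}.

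Less is known in the $\Gamma_k^-$ class, which is the other elliptic part of the classification. For $k=1$ isolated singularities are removable, by Loewner and Nirenberg \cite{LoN}. For $k\ge2$, in the model case, Gonz\'alez, Li and Nguyen \cite{GLN} showed that $w$ is bounded from above near an isolated singularity. They also showed that a smooth bounded domain carries exactly one viscosity solution tending to $+\infty$ at the boundary. Chu, Li and Li \cite{CLL}, building on Caffarelli, Li and Nirenberg \cite{CLN}, gave criteria for extending viscosity sub- and supersolutions across a point of $\mathbb R^n$. These works do not determine the form of a non-removable singularity.

Two tools of the positive cone are missing here. First, there is no second derivative estimate. Viscosity solutions in the model case are locally Lipschitz \cite{LNW,GLN}, but their gradient can jump across a hypersurface \cite{LN2,LNX,DN}. Second, the local gradient estimate in terms of an upper bound for $w$, valid for $C^3$ solutions when $2k\ne n$, is false when $2k=n$ \cite{CLL}.

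We shall determine (a) the asymptotic behavior of an arbitrary solution at an isolated singularity; (b) all solutions in the model case on a finitely punctured domain that blow up at its boundary; and (c) where the radial solutions fail to predict the general behavior.

We begin by writing \eqref{1} as an equation for $w$. One has
\[
-A_g=S[w]:=\nabla^2w-dw\otimes dw+\tfrac12|\nabla w|^2g_0-A_{g_0}.
\]
Symmetric tensors are identified with matrices by means of $g_0$. Let $\Gamma$ be the cone of matrices with $\sigma_1,\dots,\sigma_k>0$. Put $F=\big(\sigma_k/\binom nk\big)^{1/k}$ in $\Gamma$ and $F=0$ elsewhere. Then \eqref{1} reads
\begin{equation}\label{2}
F(S[w])=fe^{2w}.
\end{equation}
A \emph{solution} always means a continuous viscosity solution of \eqref{2}. Thus $F(S[\varphi])\ge fe^{2w}$ wherever a $C^2$ function $\varphi$ touches $w$ from above (subsolution), and the reverse inequality holds wherever $\varphi$ touches from below (supersolution). This includes all $C^2$ solutions of \eqref{1}. We use normal coordinates $x$ of $g_0$ centered at the singular point, and set
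\[
r=|x|,\qquad \mu=\frac{n-k}k,\qquad \alpha=1-\mu=2-\frac nk .
\]

In the model case a radial solution $g=e^{-2\xi(t)}(dt^2+d\theta^2)$, $t=\ln r$, has the first integral
\[
h=e^{(2k-n)\xi}(\xi_t^2-1)^k-e^{-n\xi}.
\]
According to Case II of Theorems 1 and 2 in \cite{CHY}, the radial solutions on a punctured ball are the hyperbolic metrics ($h=0$) and, when $2k\ge n$, one solution for each $h>0$, up to dilation. Each continues to a maximal punctured ball, at whose boundary $w\to+\infty$. As $r\to0$, the solutions with $h>0$ satisfy
\begin{equation}\label{rad}
\begin{aligned}
w&=\Big(\sqrt{1+\sqrt[k]h}-1\Big)\ln r+O(1)&&\text{if }2k=n,\\
e^{2w}&=\rho^{-2}\big\{1+\alpha^{-1}\sqrt[k]h\,(r/\rho)^\alpha+o(r^\alpha)\big\}&&\text{if }2k>n,
\end{aligned}
\end{equation}
where $\rho>0$ is a constant.

Our substitute for the missing gradient estimate is the following. When $2k\le n$ it puts no restriction on the oscillation and is linear in it.

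\begin{proposition}\label{P}
Let $w\le C_0$ be a solution in a coordinate ball $B_\rho(x_0)$ contained in a fixed small neighborhood of $0$. Suppose that its oscillation is at most $\omega$, where $\omega\ge1$ and $\alpha\omega\le1$. Then
\[
|w(x)-w(y)|\le C\omega\,|x-y|/\rho\qquad\text{for }x,y\in B_{\rho/2}(x_0),
\]
with $C$ depending only on $n,k,g_0,f$ and $C_0$.
\end{proposition}

For $n/2\le k<n$, let $\gamma$ be the positive root of
\[
\gamma(\gamma-\alpha)=\frac{2n\mu}{n-1}.
\]
It lies in $(1,2)$. Our main result classifies the singularities and attaches a number $h\ge0$ to each.

\begin{theorem}\label{T1}
Let $w$ be a solution of \eqref{2} in a punctured neighborhood of $0$. Then exactly one of the following cases occurs.
\begin{description}
\item[Case I.] $w$ extends to a Lipschitz solution in a neighborhood of $0$. We set $h=0$. If $2k<n$, this is the only possibility.
\item[Case II.] $n/2\le k<n$, $w$ is smooth for small $r>0$, and there are constants $h>0$ and $a$, and a linear function $\ell$, such that the following holds.
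\begin{enumerate}
\item If $2k=n$, then
\[
w=\Big(\sqrt{1+\sqrt[k]h}-1\Big)\ln r+a+\ell(x)+O(r^\gamma).
\]
\item If $2k>n$, then $a>0$ and
\[
e^{-\alpha w/2}=a-\frac{\sqrt[k]h}{4a}\,r^\alpha+\ell(x)+O(r^\gamma).
\]
\end{enumerate}
The derivatives of order $j$ of the remainders are $O(r^{\gamma-j})$.
\item[Case III.] $k=n$, $w$ extends to a semiconvex function near $0$, and
\[
w=w(0)+H_K(x)+o(r),\qquad H_K(x)=\max_{p\in K}\,p\cdot x,
\]
where $K$ is a compact convex set with nonempty interior. We set $h=2^ne^{-nw(0)}|K|/|B_1|$.
\end{description}
\end{theorem}

\begin{remark}
By \eqref{rad}, the number $h$ of a radial solution is its first integral. After a dilation is used to match the constant terms, Theorem \ref{T1} shows that every solution in the model case differs by $O(r)$ from a radial solution. This is the counterpart of \cite{HLT} in the negative cone. Moreover, $\sigma_2(A_g)>0$ forces $A_g\in\Gamma_2^+\cup\Gamma_2^-$. So the two results together classify the isolated singularities of all smooth metrics $e^{2w}|dx|^2$ of constant positive $\sigma_2$ curvature, with no cone condition.
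\end{remark}

The numbers $h$ are a complete set of invariants for the global problem.

\begin{theorem}\label{T2}
Consider the model case. Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain and $P=\{p_1,\dots,p_N\}\subset\Omega$. Let $\mathcal S$ be the set of solutions in $\Omega\setminus P$ that tend to $+\infty$ at $\partial\Omega$, and let $h_i(w)$ be the number attached to $w$ at $p_i$.
\begin{enumerate}
\item If $2k<n$, then $\mathcal S$ has exactly one element.
\item If $2k\ge n$, then $w\mapsto(h_1(w),\dots,h_N(w))$ is a bijection from $\mathcal S$ onto $[0,\infty)^N$. If $h_i(w_1)\ge h_i(w_2)$ for all $i$, then $w_1\le w_2$.
\end{enumerate}
In particular, if $\Omega$ is a ball and $P$ is its center, every element of $\mathcal S$ is one of the radial solutions of \cite{CHY}.
\end{theorem}

The last theorem shows how far the three cases of Theorem \ref{T1} are sharp.

\begin{theorem}\label{T3}
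In the model case there are solutions of the following kinds near $0$.
\begin{enumerate}
\item For every $2\le k\le n$ and every integer $j\ge2$, there is a solution which is real analytic away from $0$, is $C^1$ across $0$, and satisfies
\[
e^{-w(x_1,0,\dots,0)}=1-\frac1{2j+2}\,\big|(2j+1)x_1\big|^{1+\frac1{2j+1}}.
\]
\item For $n/2\le k<n$ and every $h>0$, there is a solution in Case II whose remainder is not $o(r^\gamma)$.
\item For $k=n$, the sets $K$ that occur in Case III are dense among all convex bodies in the Hausdorff distance.
\end{enumerate}
\end{theorem}

\begin{remark}
The radial solutions suggest that a classical solution with $h=0$ is smooth at the origin. Part 1 shows that this is false for every $k\ge2$. Even for analytic solutions, ``Lipschitz'' in Case I cannot be replaced by $C^{1,\delta}$ with any fixed $\delta>0$. For viscosity solutions it cannot be replaced by $C^1$, by \cite{LN2}. We do not know whether a solution in Case I that is smooth away from $0$ must be differentiable at $0$.
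\end{remark}

Several ingredients of the proofs come from earlier work. Proposition \ref{P} combines the doubling of variables of \cite{IL,AFS} with a change of unknown of the kind used in \cite{GV,LNW}. Powers of the conformal factor adapted to the radial solutions appear in the B\^ocher theorems of Li and Nguyen \cite{LN1} for the degenerate equation in the positive cone. The extension arguments of Step 5 follow ideas of \cite{CLN,CLL}. Savin's theorem \cite{Sa} was applied to \eqref{1} near the boundary in \cite{LNX}, and at a pole of the $k$-Hessian equation in \cite{DFGQ}. The expansion on the cylinder is in the spirit of \cite{KMPS,HLT}. Prescribed singularities for equations involving only the Hessian are studied in \cite{HL,JX}. Part 1 of Theorem \ref{T3} is a point singularity related to the classical Heinz-Lewy example.

\section{Proofs of the results}

We first collect some algebra. Write $X\succeq Y$ if $X-Y\in\overline\Gamma$. Recall that $\Gamma$ is an open convex cone, that $F$ is continuous, and that $X\succeq Y$ implies $F(X)\ge F(Y)$. For $X\in\overline\Gamma$ and $\tau\ge0$ one has $F(X+\tau I)\ge F(X)+\tau$ and $\tr X\ge nF(X)$. For a unit vector $\nu$ put
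\[
E_\nu=I-(1+\mu)\nu\otimes\nu,\qquad
T_\nu(X)=X(\nu,\nu)+\frac\mu{n-1}\big(\tr X-X(\nu,\nu)\big).
\]
Since $\sigma_j(s,1,\dots,1)=\binom{n-1}{j-1}\big(s+\frac{n-j}j\big)$, we have $E_\nu\in\partial\Gamma$ and $E_\nu+\nu\otimes\nu\in\Gamma$. Hence, for some $c>0$,
\begin{equation}\label{cone}
sE_\nu+s'\,\nu\otimes\nu\succeq c\min(s,s')\,I\qquad\text{for }s,s'\ge0 .
\end{equation}
By symmetry and Euler's identity, the differential of $\sigma_k$ at $E_\nu$ is $\binom{n-1}{k-1}T_\nu$. So $\partial\Gamma$ is a smooth hypersurface near $E_\nu$ with tangent plane $\{T_\nu=0\}$, and $T_\nu>0$ on $\Gamma$ by convexity.

\begin{proof}[Proof of Proposition \ref{P}]
After shrinking the ball slightly, we may assume that $w$ is continuous on its closure. Let $\chi=(\rho^2-|x-x_0|^2)/\rho$ and $\tilde g=\chi^{-2}g_0$. In this proof, derivatives, norms, the distance $d$ and the function $F$ refer to $\tilde g$. Dilating the coordinates near a point $y$ by the factor $1/\chi(y)$ shows that $\tilde g$ is complete, with bounded curvature and with injectivity radius bounded below. It also shows that $d\ln\chi$, $A_{g_0}$ and $\chi^2f$ are bounded in $C^1$. All these bounds are independent of the ball.

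Let $\bar w=\max w$. On $[\bar w-\omega,\bar w]$ define $\beta(s)=\omega\big(2-e^{(s-\bar w)/\omega}\big)$, so that
\[
\omega\le\beta\le2\omega,\qquad -1\le\beta'\le-1/e,\qquad\beta''=\beta'/\omega .
\]
The function $\zeta=\int_{\bar w}^wds/\beta(s)$ has oscillation at most $1$. It is a viscosity solution of
\begin{equation}\label{zeta}
F\Big(\nabla^2\zeta+\mathcal B(d\zeta)+\mathcal H(w,d\zeta)-\frac{A_{g_0}}{\beta(w)}\Big)=\chi^2f\,\frac{e^{2w}}{\beta(w)} .
\end{equation}
Here $\mathcal B$ is the difference of the connections of $g_0$ and $\tilde g$, which is bounded in $C^1$, and
\[
\mathcal H(s,p)=\beta'(s)\,p\otimes p+\beta(s)\big(\tfrac12|p|^2I-p\otimes p\big).
\]
For $p=\Lambda\nu$, it follows from \eqref{cone}, $\omega\ge1$ and $\alpha\omega\le1$ that
\begin{equation}\label{gain}
-\partial_s\mathcal H(s,p)=\Lambda^2|\beta'|\Big\{\frac12E_\nu+\Big(\frac1\omega-\frac\alpha2\Big)\nu\otimes\nu\Big\}\succeq\frac{c\Lambda^2}\omega I .
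\end{equation}

Suppose that $\zeta(x)-\zeta(y)-\Lambda d(x,y)$ has a positive supremum, with $\Lambda$ large. Along a maximizing sequence $d(x,y)\le1/\Lambda$. The sequence cannot approach the boundary, for then $|x-y|\to0$, while $\zeta$ is uniformly continuous. So the supremum is attained at a pair with $0<d=d(x,y)\le1/\Lambda$, and
\[
D:=w(x)-w(y)\ge\omega\Lambda d .
\]
Identify the tangent spaces at $x$ and $y$ by parallel transport along the minimizing geodesic from $y$ to $x$, and let $\nu$ be its unit tangent. By the second variation formula, the Hessian of the distance at $(x,y)$ is at most $Cd|v|^2$ on vectors of the form $(v,v)$. Apply the theorem on sums \cite[Theorem 3.2]{CIL} in normal coordinates at $x$ and $y$. It gives $(\Lambda\nu,X_0)$ in the closed superjet of $\zeta$ at $x$, and $(\Lambda\nu,Y_0)$ in the closed subjet at $y$, with $X_0\le Y_0+C\Lambda d\,I$.

Let $X$ and $Y$ be the corresponding arguments of $F$ in \eqref{zeta}. Integrating \eqref{gain} from $w(y)$ to $w(x)$, we find
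\[
Y-X\succeq\Big\{\frac{c\Lambda^2D}\omega-C\Lambda d-\frac{CD}{\omega^2}\Big\}I\succeq(c\Lambda^2-C)\frac D\omega\,I .
\]
Since $X\in\Gamma$, this gives $F(Y)\ge F(X)+(c\Lambda^2-C)D/\omega$. On the other hand $e^{2s}/\beta(s)$ is increasing and at most $e^{2C_0}$, so \eqref{zeta} gives $F(Y)\le F(X)+Cd\le F(X)+CD/\omega$. This is a contradiction for a large fixed $\Lambda$. Therefore $|w(x)-w(y)|\le2\omega\Lambda d(x,y)$ for all $x,y$, which proves the proposition.
\end{proof}

The remaining proofs use the unknown
\[
z=-\frac2\alpha e^{-\alpha w/2}\quad(\alpha\ne0),\qquad z=w\quad(\alpha=0),
\]
which is an increasing function of $w$. With $\kappa=e^{\alpha w/2}$ and $Q(p)=|p|^2I-(1+\mu)p\otimes p$, a direct computation gives
\begin{equation}\label{z}
S[w]=\kappa\Big\{\nabla^2z+\frac\kappa2Q(\nabla z)\Big\}-A_{g_0}.
\end{equation}
Note that $Q(p)=|p|^2E_{p/|p|}\succeq0$. Put $\Phi(r)=r^\alpha/\alpha$ if $\alpha\neq0$, and $\Phi(r)=\ln r$ if $\alpha=0$. The Euclidean Hessian of $\Phi(|x|)$ is $r^{\alpha-2}E_{x/r}$.

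\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $A_{g_0}\ge0$ near $0$. Indeed, replacing $g_0$ by $e^{-\Lambda r^2}g_0$ adds $\Lambda I$ to $A_{g_0}(0)$. It changes $w$ by $\Lambda r^2/2$ and the normal coordinates by a smooth term $O(r^3)$. As $\gamma<2$, this does not affect the assertions. All radii below are small.

\step1{The upper bound}
Taking the trace in \eqref{2}, we see that $u=e^{(n-2)w/2}$ satisfies $\Delta u\ge cu^{(n+2)/(n-2)}$ in the viscosity sense. Comparison with a large multiple of $\big(\rho/(\rho^2-|x-y|^2)\big)^{(n-2)/2}$ on $B_\rho(y)$, $\rho=|y|/2$, gives $u\le Cr^{-(n-2)/2}$.

Fix $\eta\in(\frac{n-2}2,n-2)$, so that $r^{-\eta}$ is superharmonic for small $r>0$. Given $\varphi\in C^2$, choose $C_\varphi\ge0$ with $\Delta(C_\varphi r^2-\varphi)\ge0$. Then $u-\varphi+C_\varphi r^2-\varepsilon r^{-\eta}$ has no interior maximum and tends to $-\infty$ at $0$. Letting $\varepsilon\to0$, we obtain
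\begin{equation}\label{mp}
u-\varphi\le\max_{\partial B_\rho}(u-\varphi)+C_\varphi\rho^2\qquad\text{in }B_\rho\setminus\{0\}.
\end{equation}
The choice $\varphi=0$, $C_\varphi=0$ shows that $w$ is bounded above and that $M(r)=\max_{|x|=r}z$ is nondecreasing.

\step2{A three spheres property}
If $\varphi$ touches $z$ from above at a point where $\nabla\varphi\ne0$, then \eqref{z} and $A_{g_0}\ge0$ give $\nabla^2\varphi+\frac\kappa2Q(\nabla\varphi)\in\Gamma$. Since $T_\nu(E_\nu)=0$,
\begin{equation}\label{plap}
T_{\nabla\varphi/|\nabla\varphi|}(\nabla^2\varphi)>0 .
\end{equation}
Let $d_y$ be the $g_0$-distance from $y$, so that $\Delta d_y=(n-1)/d_y+O(d_y)$. Choose $\tilde\Phi$ with $\tilde\Phi'(s)=s^{-\mu}e^{-C_1s^2}$. If $C_1$ is large, the left side of \eqref{plap} is nonpositive for $\varphi=\tilde\Phi(d_y)$. Hence $z$ minus a positive multiple of $\tilde\Phi(d_y)$ has no interior maximum in an annulus about $y$ that avoids $0$. It follows that
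\begin{equation}\label{three}
M(s)\quad\text{and}\quad M_y(s)=\max_{d_y\le s}z\ \ (s<|y|)\quad\text{are convex functions of }\tilde\Phi(s).
\end{equation}
The statement on $M_y$ holds for any continuous subsolution, and in the flat case one may take $\tilde\Phi=\Phi$.

If $\alpha\ge0$, let $b\in[0,\infty)$ be the limit of the slope of $M$ with respect to $\tilde\Phi$ as $r\to0$. Then
\begin{equation}\label{slope}
r^{-\alpha}\big(M(sr)-M(r)\big)\to b\,(\Phi(s)-\Phi(1))\qquad\text{for each }s>0 .
\end{equation}
If $\alpha=0$, then $M(r)=(b+o(1))\ln r$. If $\alpha>0$, then $M(0+)$ is finite and negative, and $M(r)=M(0+)+(b+o(1))\Phi(r)$. If $\alpha<0$, we set $b=0$.

\step3{A barrier from below}
Let $\alpha_+=\max(\alpha,0)$. Define $\Psi(r)$ by $\Psi'=r^{\alpha_+-1}(1+r^{1/2})$, with $\Psi(0)=0$ if $\alpha>0$. With $\nu=\nabla r$,
\[
\nabla^2\Psi=\frac{\Psi'}rE_\nu+\Big(\Psi''+\frac{\mu\Psi'}r\Big)\nu\otimes\nu+O(r\Psi'),
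\]
and $\Psi''+\mu\Psi'/r\ge\frac14r^{-1/2}\Psi'$. So \eqref{cone} yields
\begin{equation}\label{Psi}
\nabla^2\Psi\succeq c\,r^{-1/2}|\nabla\Psi|\,I .
\end{equation}

We claim that $w$ is bounded below if $\alpha<0$, or if $\alpha=0$ and $w=o(\ln r)$. By \eqref{z} and Step 1, there is a constant $C_2$ such that no function $\varphi$ touches $z$ from below at a point where $\kappa\nabla^2\varphi\succeq C_2I$. Let $m=\min_{\partial B_\rho}z$. Put $\Lambda=C_2$ if $\alpha=0$, and $\Lambda=C_2|\alpha|m/2$ if $\alpha<0$. In the latter case $z>0$ and $\kappa=2/(|\alpha|z)$. The function
\[
\varphi=m+\Lambda(r^2-\rho^2)+\varepsilon(\Psi(r)-\Psi(\rho))
\]
satisfies $\nabla^2\varphi\succeq\Lambda I$, and $z-\varphi\to+\infty$ at $0$. At a negative minimum of $z-\varphi$ in $B_\rho\setminus\{0\}$ we would have $z<m$, hence $\kappa\Lambda\ge C_2$, which is impossible. Letting $\varepsilon\to0$ gives $z\ge m-\Lambda\rho^2$. For $\alpha<0$ this bound is positive when $\rho$ is small. The claim follows.

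\step4{Blow-up}
We show first that the functions
\[
z_r(x)=r^{-\alpha_+}\big(z(rx)-M(r)\big)
\]
are bounded and equicontinuous on compact subsets of $\mathbb R^n\setminus\{0\}$ as $r\to0$. For $\alpha<0$ this follows from Steps 1 and 3 and Proposition \ref{P}.

Let $\alpha\ge0$, fix $R\ge2$, and put
\[
Z=1+r^{-\alpha}\big(M(2Rr)-z\big),\qquad\rho=r/(10R).
\]
Then $Z\ge1$ in $B_{2Rr}\setminus\{0\}$, and $\min_{\partial B_r}Z$ stays bounded by \eqref{slope}. By \eqref{three}, the minimum of $Z$ over a geodesic ball of radius $s$ in this set is a positive concave function of $\tilde\Phi(s)$. Let $y$ lie in the annulus $r/R\le|y|\le Rr$.

If $\alpha>0$, concavity on $0\le s\le\rho$ gives
\[
Z(x)\ge\big(1-C(d_y(x)/\rho)^\alpha\big)Z(y)\qquad\text{for }d_y(x)\le\rho .
\]
A chain of balls shows that $Z$ is bounded on the annulus. The same inequality then shows that the $z_r$ are uniformly H\"older continuous with exponent $\alpha$.

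If $\alpha=0$, let $y'$ maximize $(\rho-d_y)Z$ over $\{d_y\le\rho\}$, and put $\sigma=(\rho-d_y(y'))/2$. On $\{d_{y'}\le\sigma\}$ we have $1\le Z\le2Z(y')$. Proposition \ref{P} with $\omega=2Z(y')$ gives $Z\ge Z(y')/2$ on $\{d_{y'}\le c\sigma\}$. The constant $c$ does not depend on $Z(y')$, because the estimate is linear in $\omega$. Concavity on $c\sigma\le s\le2\rho$, for balls centered at $y'$, now gives
\[
Z(y)\ge\min_{d_{y'}\le\rho}Z\ge\frac{\tilde\Phi(2\rho)-\tilde\Phi(\rho)}{\tilde\Phi(2\rho)-\tilde\Phi(c\sigma)}\cdot\frac{Z(y')}2\ge c'\,\frac\sigma\rho\,Z(y')\ge\frac{c'}4\max_{d_y\le\rho/2}Z .
\]
By this Harnack inequality $Z$ is bounded on the annulus. Since $R$ is arbitrary, equicontinuity follows from Proposition \ref{P}.

Now suppose $k<n$. We claim that
\begin{equation}\label{blow}
z_r\to z_*:=b\,(\Phi(|x|)-\Phi(1))\qquad\text{locally uniformly in }\mathbb R^n\setminus\{0\}.
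\end{equation}
Let $z_\infty$ be a subsequential limit. Then $z_\infty\le z_*$, with equality somewhere on each sphere about $0$. This follows from \eqref{slope} if $\alpha\ge0$, and from the finiteness of $M(0+)$ if $\alpha<0$.

If $b=0$, we use that $\max_{|x-y|\le s}z_\infty$ is a nonpositive convex function of $\Phi(s)$ for $0<s<|y|$. When $y$ is close to a zero of $z_\infty$, this function vanishes on an interval, hence identically. So the zero set of $z_\infty$ is open, and $z_\infty\equiv0$.

If $b>0$, the weak form of inequality \eqref{plap} passes to the limit, for upper test functions of $z_\infty$ with nonzero gradient. The function $z_*$ satisfies the corresponding equality, and $Dz_*\ne0$. Near the jets of $z_*$ the operator in \eqref{plap} is smooth, and it is uniformly elliptic because $\mu>0$. Hopf's proof of the strong maximum principle uses only test functions that are $C^2$ close to $z_*$, so it applies and gives $z_\infty\equiv z_*$. This proves \eqref{blow}.

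In particular $z(x)-M(|x|)=o(r^{\alpha_+})$ when $k<n$. If $\alpha\le0$ and $b=0$, then $w$ is bounded by Step 3, and so it extends continuously to $0$. If $0<\alpha<1$, then $w$ extends continuously and
\begin{equation}\label{lead}
z=z(0)+b\,\Phi(r)+o(r^\alpha).
\end{equation}
If $k=n$, then $\alpha=1$ and the H\"older estimate above says that $z$, and hence $w$, extends to a Lipschitz function.

\step5{Removability, and the case $k=n$}
Whenever $w$ extends continuously, it is a subsolution at $0$. To see this, let $w-\varphi$ have a strict maximum, equal to zero, at $0$. As the vector $q$ tends to zero, the maximum points of $w-\varphi-q\cdot x$ in a small closed ball tend to $0$. If they can be chosen different from $0$ along a sequence $q\to0$, we pass to the limit in the subsolution inequality. Otherwise $w\le\varphi-\delta r$ near $0$ for some $\delta>0$. Then \eqref{mp}, applied to $e^{(n-2)\varphi/2}$, gives $0\le-c\delta\rho+C\rho^2$ for all small $\rho$, which is absurd.

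Let $k=n$. The upper test functions of $w$ have bounded gradient and satisfy $S[\varphi]>0$, so $D^2\varphi\ge-CI$. Hence $w+C|x|^2$ is convex near $0$, and $w=w(0)+H_K+o(r)$, where $K$ is the subdifferential of $w$ at $0$. If $K$ has interior points, we are in Case III. Then $w$ is not a supersolution at $0$, since it has lower test functions with arbitrarily large Hessian.

Suppose now that $k<n$ and $b=0$, or that $k=n$ and $K$ lies in a hyperplane. We show that $w$ is a supersolution at $0$. Let $z-\varphi$ have a strict minimum, equal to zero, at $0$. For $\delta>0$, the minimum of $z-\varphi-\delta\Psi$ over a small closed ball is attained at a point $x_\delta\ne0$. For $\alpha\le0$ this holds because $\Psi\to-\infty$. For $\alpha>0$ it holds because $\liminf_{x\to0}(z-\varphi)/r^\alpha=0$. Indeed, this follows from \eqref{lead} if $k<n$, and by moving along the normal to the hyperplane if $k=n$. Moreover $x_\delta\to0$ as $\delta\to0$.

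Put $q=\delta\nabla\Psi$. We have $Q(\nabla\varphi+q)=Q(\nabla\varphi)+Q(q)+O(|q|)$ and $Q(q)\succeq0$. By \eqref{Psi}, the term $\delta\nabla^2\Psi$ absorbs $O(|q|)$ near $0$. So at $x_\delta$,
\[
\nabla^2(\varphi+\delta\Psi)+\frac\kappa2Q(\nabla\varphi+q)\succeq\nabla^2\varphi+\frac\kappa2Q(\nabla\varphi).
\]
We insert this in the supersolution inequality at $x_\delta$ and let $\delta\to0$. Thus $w$ is a solution across $0$. It is Lipschitz by Proposition \ref{P} with $\omega=1$, and we are in Case I.

From now on $n/2\le k<n$ and $b>0$. Then $w$ has no Lipschitz extension, and we must prove the assertions of Case II.

\step6{Smoothness}
We use Savin's theorem \cite{Sa} in the following form. Let $\mathcal G(X,p,s,x)$ be nondecreasing in $X$, with $\mathcal G(0,0,0,x)=0$. Suppose that it is uniformly elliptic and bounded in $C^2$ in a fixed neighborhood of $\{(0,0,0,x)\}$. Then every viscosity solution of $\mathcal G=0$ in $B_1$ with sufficiently small supremum norm is bounded in $C^{2,1/2}(B_{1/2})$. The smallness and the bound depend only on these data.

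For $s>0$ let $G(X,s)$ be the number $\tau$ with $F(X-\tau I)^k=s$, and let $G(X,0)$ be the number $\tau$ with $X-\tau I\in\partial\Gamma$. This function is continuous and nondecreasing in $X$. By the implicit function theorem it is smooth near $(\lambda E_\nu,0)$ for $\lambda>0$. Its derivative in $X$ at that point is $T_\nu/(1+\mu)$, which is positive definite. By \eqref{z}, $z_r$ is a viscosity solution of
\begin{equation}\label{G}
G\Big(\nabla^2z_r+\frac{r^\alpha\kappa}2Q(\nabla z_r)-\frac{r^{2-\alpha}}\kappa A_{g_0}(rx),\ \Big(\frac{r^{2-\alpha}f(rx)e^{2w}}\kappa\Big)^k\Big)=0
\end{equation}
for the metric with components $(g_0)_{ij}(rx)$. Here $\kappa$ and $w$ are regarded as functions of $z=M(r)+r^\alpha z_r$.

Fix a closed ball in $\mathbb R^n\setminus\{0\}$. Near the jets of $z_*$, the operators in \eqref{G} converge smoothly as $r\to0$. The limit is uniformly elliptic, vanishes on $z_*$, and has no dependence on the undifferentiated unknown. Its linearized Dirichlet problem is therefore invertible. By the implicit function theorem, \eqref{G} has smooth solutions $z^r$ on the ball that converge smoothly to $z_*$. We apply Savin's theorem to $z_r-z^r$, which tends to zero by \eqref{blow}. It follows that $z_r\to z_*$ in $C^2_{loc}$, and then in $C^\infty_{loc}$ by Schauder estimates.

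\step7{The expansion}
We now use Euclidean derivatives, and put $\nu=x/r$, $t=-\ln r$ and $Lz=T_\nu(D^2z)$. Then
\[
r^2Lz=z_{tt}+\alpha z_t+\frac\mu{n-1}\Delta_\theta z ,
\]
where $\Delta_\theta$ is the Laplacian of $\mathbb S^{n-1}$. The separated solutions of $Lz=0$ are $1$, $\Phi$, $r^{\gamma_j}Y_j$ and $r^{\alpha-\gamma_j}Y_j$. Here $Y_j$ is a spherical harmonic of degree $j\ge1$, and $\gamma_j$ is the positive root of $\gamma_j(\gamma_j-\alpha)=\mu j(j+n-2)/(n-1)$. Note that $\gamma_1=1$, $\gamma_2=\gamma$ and $\alpha-\gamma_j<0$.

Let $\bar z(r)$ be the spherical mean of $z$. For a fixed linear function $\ell$, put $\hat z=z-\bar z-\ell$ and
\[
J(r)=\max_{|x|=r}\big(|D^2\hat z|+|D\hat z|/r\big).
\]
By Step 6, $J$ and $Lz$ are $o(r^{\alpha-2})$. We claim that
\begin{equation}\label{quad}
\max_{|x|=r}|Lz|\le Cr^{2-\alpha}J^2+C .
\end{equation}
The matrix $X=D^2z+\frac\kappa2Q(Dz)$ lies at bounded distance from $\partial\Gamma$, by \eqref{2}, \eqref{z} and $(g_0)_{ij}=\delta_{ij}+O(r^2)$. Also
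\[
X=\lambda E_\nu+(L\bar z)\,\nu\otimes\nu+O(J+r^{\alpha-1}),
\]
where $\lambda=\bar z'/r+\kappa\bar z'^2/2$ is comparable to $r^{\alpha-2}$. Since $\partial\Gamma$ is a smooth cone near $E_\nu$ with tangent plane $\{T_\nu=0\}$, we obtain
\[
|T_\nu(X)|\le Cr^{2-\alpha}\big(J^2+|L\bar z|^2\big)+C .
\]
Next, $T_\nu(Q(p))$ is a constant multiple of $|p|^2-(p\cdot\nu)^2$, so $T_\nu(X)=Lz+O(r^2J^2+1)$. Finally $L\bar z$ is the mean of $Lz$ and is $o(r^{\alpha-2})$, so the term containing it can be absorbed on the left. This proves \eqref{quad}.

Take first $\ell=0$. Let $\psi(t)=\|\hat z\|_{L^2(\mathbb S^{n-1})}$ and $\Theta(\tau)=\sup_{t\ge\tau}e^{\alpha t}\psi(t)$. By Step 6, $\Theta\to0$, and all derivatives of $e^{\alpha t}\hat z$ on the cylinder are bounded. Interpolation gives $r^{2-\alpha}J\le C\Theta(\tau)^{3/4}$ for $t\ge\tau$. On functions of mean zero we have $-\Delta_\theta\ge n-1$. Hence \eqref{quad} implies, wherever $\psi>0$,
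\[
\psi''+\alpha\psi'-\mu\psi\ge-Ce^{-\alpha t}\big(\Theta(\tau)^{3/2}+e^{-\tau}\big),\qquad t\ge\tau .
\]
The operator on the left annihilates $e^{-t}$ and sends $e^{-\alpha t}$ to $-\mu e^{-\alpha t}$. The maximum principle therefore gives
\[
\psi(t)\le\psi(\tau)e^{\tau-t}+Ce^{-\alpha t}\big(\Theta(\tau)^{3/2}+e^{-\tau}\big).
\]
Thus $\Theta(\tau+1)\le e^{-\mu}\Theta(\tau)+C\Theta(\tau)^{3/2}+Ce^{-\tau}$, and $\Theta$ decays exponentially. So for some $\delta>\alpha$,
\begin{equation}\label{delta}
\|\hat z\|_{L^2(\mathbb S^{n-1})}=O(r^\delta).
\end{equation}

Suppose that \eqref{delta} holds for some $\ell$ and some $\delta>\alpha$. By interpolation and \eqref{quad}, $r^2Lz=O(r^{\delta'})$ for every $\delta'<\min(2\delta-\alpha,2)$. Take such a $\delta'>\alpha$ different from all the $\gamma_j$. Variation of constants in each spherical harmonic gives
\begin{equation}\label{exp}
z=a_0+b\,\Phi(r)+\sum_{\gamma_j<\delta'}r^{\gamma_j}Y_j+O(r^{\delta'})\qquad\text{in }L^2(\mathbb S^{n-1}).
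\end{equation}
The terms $r^{\alpha-\gamma_j}Y_j$ are absent because $\hat z$ is bounded, and the coefficient of $\Phi$ is identified by \eqref{blow}. So \eqref{delta} holds with the exponent $\min(\delta',\gamma)$, where we take $\ell=rY_1$ if $\delta'>1$. Each repetition almost doubles $\delta-\alpha$ until $\delta=\gamma$. One more repetition gives \eqref{exp} with $\delta'>\gamma$.

By interpolation, the remainder in \eqref{exp} and all its derivatives on the cylinder are then $o(r^\gamma)$. This is the expansion of Case II, with
\begin{equation}\label{hb}
\sqrt[k]h=b(b+2)\quad\text{if }\alpha=0,\qquad\sqrt[k]h=\alpha\,|z(0)|\,b\quad\text{if }\alpha>0 .
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In the model case the following comparison principle holds; see also \cite{GLN}. Let $w_1$ be an upper semicontinuous subsolution and $w_2$ a lower semicontinuous supersolution in a bounded open set. If $\limsup(w_1-w_2)\le\vartheta$ at the boundary, with $\vartheta\ge0$, then $w_1-w_2\le\vartheta$ throughout. Otherwise, doubling the variables \cite[Section 3]{CIL} produces points with $w_1(x)>w_2(y)$ and jets with equal gradients and ordered Hessians. For these, \eqref{2} gives $e^{2w_1(x)}\le e^{2w_2(y)}$, a contradiction.

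\step1{Behavior at $\partial\Omega$}
Let $d$ be the distance to $\partial\Omega$. The function
\[
W_{y,\rho}=\ln\frac{2\rho}{\big||x-y|^2-\rho^2\big|}
\]
is a solution both inside and outside $B_\rho(y)$. Let $\overline W(x)$ be the infimum of $W_{y,\rho}(x)$ over the balls with $x\in B_\rho(y)\subset\Omega$. Then $\overline W$ is a locally Lipschitz supersolution, and $\overline W\le-\ln d+o(1)$ at $\partial\Omega$. For small fixed $\rho$, the supremum of $W_{y,\rho}$ over the exterior tangent balls of radius $\rho$ is the subsolution
\[
\underline W_\rho=\ln\frac{2\rho}{d(d+2\rho)} .
\]
Fix a collar $\{d\le d_0\}$ disjoint from $P$, and let $w\in\mathcal S$. If $\rho$ is small, then $\underline W_\rho\le w$ on $\{d=d_0\}$. Comparison with slightly shrunken exterior balls gives $w\ge\underline W_\rho$ in the collar. Comparison with slightly shrunken interior balls gives $w\le-\ln d+o(1)$. Therefore
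\begin{equation}\label{bd}
w+\ln d\to0\qquad\text{at }\partial\Omega .
\end{equation}
Part 1 follows from Theorem \ref{T1}, \eqref{bd}, the comparison principle and the existence theorem of \cite{GLN} quoted in Section 1. From now on $\alpha\ge0$.

When $\alpha>0$, we need the number $h$ for a continuous subsolution defined in a full neighborhood of a point $p$. Such a subsolution is H\"older continuous with exponent $\alpha$ by \eqref{three}, and it is semiconvex if $k=n$. We define $h$ by $\sqrt[k]h=\alpha|z(p)|b$, where
\[
b=\lim_{s\to0}\frac{M_p(s)-z(p)}{\Phi(s)}\quad(k<n),\qquad b=\Big(\frac{|\partial z(p)|}{|B_1|}\Big)^{1/n}\quad(k=n).
\]
By \eqref{three} the limit is also an infimum. For solutions this agrees with Theorem \ref{T1}. The definition gives
\begin{equation}\label{mono}
\begin{gathered}
h(w-\vartheta)=e^{k\alpha\vartheta}h(w),\\
h(w_1)\le h(w_2)\quad\text{if $w_1\le w_2$ near $p$ and $w_1(p)=w_2(p)$.}
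\end{gathered}
\end{equation}

\step2{Monotonicity and uniqueness}
Let $w_1,w_2\in\mathcal S$, with $h_i(w_1)\ge h_i(w_2)$ for all $i$. Where $h_i(w_1)=0$, both solutions extend across $p_i$. So we may assume that all $h_i(w_1)>0$.

Let $\alpha>0$. By \eqref{bd}, $w_1-w_2$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. If its maximum $\vartheta$ were positive, it would be attained at some $p_i$, by the comparison principle. Then \eqref{mono} would give $e^{k\alpha\vartheta}h_i(w_1)\le h_i(w_2)$, a contradiction.

Let $\alpha=0$. Given $\vartheta>0$, choose $\Omega'\Subset\Omega$ containing $P$, outside which $w_1-w_2\le\vartheta$. Choose $\Lambda$ with $w_1\le\Lambda$ in $\overline{\Omega'}\setminus P$, and put $\tilde w=w_1+\varepsilon(w_1-\Lambda)\le w_1$. This is a subsolution, because
\[
S[\tilde w]=(1+\varepsilon)S[w_1]+\tfrac12\varepsilon(1+\varepsilon)Q(Dw_1)
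\]
on test functions. By Theorem \ref{T1}, $\tilde w-w_2\to-\infty$ at $P$. Hence $\tilde w-w_2\le\vartheta$ in $\Omega'\setminus P$. Letting $\varepsilon\to0$ and then $\vartheta\to0$, we get $w_1\le w_2$. This argument applies equally to a semicontinuous subsolution and supersolution that satisfy \eqref{bd} and have the stated logarithmic behavior up to $O(1)$.

\step3{Existence}
Let $h_1,\dots,h_N$ be given. We discard the points with $h_i=0$. Take $b_i=\sqrt{1+\sqrt[k]{h_i}}-1$ if $\alpha=0$, and $b_i=1$ if $\alpha>0$. Let $w_0$ correspond to
\[
z_0=\sum_ib_i\Phi(|x-p_i|)+|x|^2-\Lambda .
\]
By \eqref{z}, $S[w_0]\succeq2\kappa I$. So $w_0$ is a subsolution in $\Omega\setminus P$ once $\Lambda$ is so large that $w_0\le0$. If $\alpha>0$, it has no upper test functions at $P$, and $h_i(w_0)\ge h_i$ for large $\Lambda$. Choose $\rho$ with $\underline W_\rho<w_0$ on $\{d=d_0\}$. Let $\underline w$ be $\max(w_0,\underline W_\rho)$ in the collar and $w_0$ elsewhere. It is a subsolution, and $\underline w\le\overline W$ by comparison.

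If $\alpha=0$, the functions $b_i\ln|x-p_i|+\Lambda'$ are supersolutions, since for them $S\in\partial\Gamma$. Replace $\overline W$, in a small ball about each $p_i$, by its minimum with this function. For large $\Lambda'$ we obtain a supersolution $\overline w\ge\underline w$. Perron's method \cite[Section 4]{CIL} gives a function between $\underline w$ and $\overline w$ whose upper envelope is a subsolution and whose lower envelope is a supersolution. By Step 2 the two envelopes coincide. This function is the required solution.

If $\alpha>0$, let $\mathcal A$ be the set of continuous subsolutions $w$ in $\Omega$ with $w\ge\underline w$ and $h_i(w)\ge h_i$ for all $i$. Its members lie below $\overline W$. They are locally uniformly H\"older continuous by \eqref{three}, and locally uniformly semiconvex if $k=n$. Each $h_i$ is upper semicontinuous under locally uniform convergence of such functions. For $k<n$ this is because $b$ is an infimum of continuous quantities, and for $k=n$ it is the upper semicontinuity of subdifferentials. By \eqref{mono}, $\mathcal A$ is closed under maxima. Hence $w=\sup\mathcal A$ is the locally uniform limit of an increasing sequence in $\mathcal A$, and $w\in\mathcal A$. The usual Perron argument shows that $w$ is a solution in $\Omega\setminus P$, so $w\in\mathcal S$.

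Suppose that $h_i(w)>h_i$, and translate $p_i$ to $0$. If $k<n$, let $\phi=b'\Phi(r)$, with $b'$ slightly smaller than $b$. If $k=n$, let $\phi=H_{K'}$, where $K'$ is a convex body in the interior of $\partial z(0)$ with almost the same volume. For large $\Lambda$, the function
\[
z'=z(0)+\varepsilon+\phi+\Lambda r^2
\]
corresponds to a subsolution near $0$. By Theorem \ref{T1}, we can fix a small sphere on which $z'<z$ for all small $\varepsilon>0$. For small $\varepsilon$ the number $h$ of $z'$ is still at least $h_i$. Replacing $z$ by $\max(z,z')$ inside the sphere produces a member of $\mathcal A$ that exceeds $w$ at $0$. This contradiction proves $h_i(w)=h_i$.

Finally, for each $h$ the radial solution can be dilated to fit any given ball. The last assertion of the theorem thus follows from uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For part 1, put $v=e^{-w}$, $U=-v$ and $c_0=2^{-k}\binom nk$. Equation \eqref{1} becomes
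\begin{equation}\label{U}
\sigma_k(D^2U+qI)=c_0v^{-k},\qquad D^2U+qI\in\Gamma,\qquad q=\frac{|DU|^2}{2v}.
\end{equation}
We look for $U$ as the partial Legendre transform of a function $V(y,x')$, where $x'=(x_2,\dots,x_n)$:
\[
x_1=V_y,\qquad v=V-yV_y,\qquad DU=(y,-D'V).
\]
Where $V_{yy}>0$, we have $D^2U+qI=X+\eta\otimes\eta/V_{yy}$, with
\[
\eta=(1,-D'V_y),\qquad X=qI-\operatorname{diag}(0,D'^2V).
\]
The function $\sigma_k$ is affine in directions of rank one. So the equation in \eqref{U} is equivalent to
\begin{equation}\label{V}
\sum_{i,l}\frac{\partial\sigma_k}{\partial X_{il}}(X)\,\eta_i\eta_l=V_{yy}\big(c_0v^{-k}-\sigma_k(X)\big).
\end{equation}
On $\{x_n=0\}$ we prescribe $V_{x_n}=0$ and
\[
V=1+\frac{y^{2j+2}}{(2j+1)(2j+2)}-\frac12\sum_{i=2}^{k-1}x_i^2+\frac{y^2}4\sum_{i=2}^{n-1}x_i^2 .
\]
With these data, \eqref{V} reads $-V_{x_nx_n}=0$ at the origin. It can therefore be solved analytically for $V_{x_nx_n}$, and the Cauchy-Kovalevskaya theorem gives an analytic solution near $0$.

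On the axis $x'=0$ we have $\eta=(1,0,\dots,0)$, $V_{yy}=y^{2j}$, $v=1-y^{2j+2}/(2j+2)$ and $q=y^2/2+O(y^4)$. Also $X=\operatorname{diag}(q,X')$ with $X'$ diagonal. Of the entries of $X'$, $k-2$ are $1+O(y^4)$, $n-k$ are $O(y^4)$, and the last is $q-V_{x_nx_n}$. On the axis, \eqref{V} says
\begin{equation}\label{axis}
\sigma_{k-1}(X')=y^{2j}(c_0+o(1)).
\end{equation}
Since $j\ge2$, it follows that $V_{x_nx_n}(y,0)=y^2/2+O(y^4)$. Hence $V_{yyx_nx_n}(0)=1$, and Taylor's formula in $x_n$ gives
\[
V_{yy}=y^{2j}+\frac12\sum_{i=2}^{n-1}x_i^2+\Big(\frac12+o(1)\Big)x_n^2 .
\]
This is positive in a punctured neighborhood of $0$. So $(y,x')\mapsto(V_y,x')$ is a homeomorphism between neighborhoods of $0$, and an analytic diffeomorphism away from $0$. The resulting function $U$ is analytic away from $0$. It is $C^1$, because $DU=(y,-D'V)$ is continuous.

It remains to check the cone condition. On the axis, for small $y\ne0$, the numbers $\sigma_1(X'),\dots,\sigma_{k-2}(X')$ are positive by continuity, and $\sigma_{k-1}(X')>0$ by \eqref{axis}. Therefore $D^2U+qI=\operatorname{diag}(q+y^{-2j},X')$ has $\sigma_1,\dots,\sigma_{k-1}>0$, and $\sigma_k>0$ by the equation. Since $\Gamma$ is a connected component of $\{\sigma_k>0\}$, the cone condition holds in a whole punctured ball. The stated formula follows from $x_1=y^{2j+1}/(2j+1)$.

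For part 2, choose $a_0<0$ and $b>0$ that give the required $h$ in \eqref{hb}, with $z(0)=a_0$ if $\alpha>0$. Let $z_1=a_0+b\Phi+r^\gamma Y_2$ with $Y_2\ne0$, and fix $\delta$ with $\gamma<\delta<\min(\gamma_3,2\gamma-\alpha,2)$. We must solve
\[
\mathcal P(z):=(1+\mu)\,G\Big(D^2z+\frac\kappa2Q(Dz),\Big(\frac{e^{2w}}{2\kappa}\Big)^k\Big)=0 .
\]
Let $C^{m,1/2}_\delta$ be the space of functions $\phi$ on $\overline{B_\rho}\setminus\{0\}$ with finite norm
\[
\sup_{0<s\le\rho}s^{-\delta}\|\phi(s\,\cdot)\|_{C^{m,1/2}(\{1/2\le|x|\le1\})}.
\]
The number $\delta$ is not an exponent of a separated solution of $L$. So variation of constants and Schauder estimates give a bounded right inverse of $L:C_\delta^{2,1/2}\to C_{\delta-2}^{0,1/2}$. By scaling, its norm is independent of $\rho$.

Since $Lz_1=0$, the Taylor expansion used for \eqref{quad} gives $\mathcal P(z_1)=O(r^{2\gamma-\alpha-2}+1)$, with corresponding bounds on the derivatives. Thus $\mathcal P(z_1)\to0$ in $C^{0,1/2}_{\delta-2}$ as $\rho\to0$. For $\phi$ in the unit ball of $C_\delta^{2,1/2}$, the linearization of $\mathcal P$ at $z_1+\phi$ differs from $L$ by an operator of norm $o(1)$. Indeed, $(1+\mu)\partial_XG\to T_\nu$. The first order coefficients are $o(r^{-1})$, because $T_\nu(Q(p))$ vanishes to second order on multiples of $\nu$. The coefficient of order zero is $O(r^{2\alpha-2})$ if $\alpha>0$, and bounded if $\alpha=0$. The same estimates hold in the scaled H\"older norms. For small $\rho$, the contraction principle now gives a solution $z=z_1+O(r^\delta)$.

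For part 3, let $K_0$ be a convex body and $0<\varepsilon<1$. On the ball of radius $\varepsilon/(2\Lambda)$ consider
\[
w_-=H_{K_0}+\Lambda r^2,\qquad w_+=H_{K_0}+\varepsilon r-\Lambda r^2 .
\]
We have $w_-\le w_+$, with equality at $0$ and on the boundary. The values and Lipschitz constants of $w_\pm$ are bounded independently of $\Lambda\ge1$. Upper test functions of $w_-$ satisfy $D^2\varphi\ge2\Lambda I$. Lower test functions of $w_+$ away from $0$ satisfy $\varphi_{rr}\le-2\Lambda$, so that $S[\varphi]$ is not positive definite when $\Lambda$ is large. For large $\Lambda$, then, $w_-$ is a subsolution and $w_+$ is a supersolution in the punctured ball. Perron's method and the comparison principle give a solution between them. Its convex body satisfies $K_0\subset K\subset K_0+\overline{B_\varepsilon}$.
\end{proof}

\end{document}
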